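\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}

\def\ind{\operatorname{ind}}

\begin{document}

\title{Zero-Dimensionality in Polish Groups and in Rim-Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A criterion for the existence of small open-and-closed sets in a Polish
group is given. With its help, it is proved that every Polish group is a
quotient of a zero-dimensional Polish group. As a consequence, the space
of irrationals carries a topological group structure of which all Polish
groups are quotients. It is also proved that a topological group with a
base of open sets with compact boundaries is locally compact or
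zero-dimensional, which answers a question of Zambakhidze.
\end{abstract}

\maketitle

Every nonempty Polish space is a continuous open image of the space of
irrationals. For groups, such representations are harder to come by.
A quotient of a zero-dimensional locally compact group is zero-dimensional,
and so is a quotient of a group in which open subgroups form a base at the
identity. Nevertheless, Arhangel'skii~\cite{Arh} proved that every
topological group is a quotient of a zero-dimensional one, and the covering
group can be taken second countable if the given group is second countable
(for this circle of results, see \cite{AT, AvM18}). The proofs use free
groups, which admit no nondiscrete Polish group topologies~\cite{Dud}, and
passing to the completion may destroy zero-dimensionality. For example, the
completion of the countable group $\bigoplus_{n\ge1}\mathbb Z$ with the norm
$\sum_n|z_n|/n$ has positive dimension, by an argument of
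Erd\H os~\cite{Erd}.

We answer two questions on zero-dimensional groups. The first is whether
Arhangel'skii's theorem holds within the class of Polish groups.
Completions of free groups have been used to construct a Polish group which
maps onto all Abelian Polish groups~\cite{SPW} and, later, Polish groups which
map onto all Polish groups~\cite{Ding, PU}. As far as we know, none of the
latter groups has been shown to be zero-dimensional, and we have found no answer to
the question in the literature. The second question is due to Zambakhidze
(see~\cite{AvM15}). A space is \emph{rim-compact} if it has a base of open sets
with compact boundaries. Must a rim-compact topological group be locally
compact or zero-dimensional? Arhangel'skii and van Mill~\cite{AvM15} proved
that this is so for $\sigma$-compact groups and that $\ind G\le1$ for every
rim-compact group $G$ which is not locally compact. We show that both
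questions have affirmative answers in full generality.

Our construction of open-and-closed sets in Polish groups resembles a method of Sipacheva~\cite{Sip}. She topologized the
free Abelian group by sets of sums $\sum_i(x_i-y_i)$ in which the pairs
$(x_i,y_i)$ belong to rapidly decreasing entourages. She then obtained
open-and-closed neighborhoods by singling out decompositions whose discrete
data survive small perturbations. The groups obtained in this way are not
complete. In the first section, we consider the infinite
decompositions which arise in complete groups. In the second section, we
construct, over an arbitrary Polish group, a Polish group whose elements have
such decompositions, and we deduce the theorem on quotients. In the third section,
we turn to rim-compact groups.

\section{Stable Decompositions and Open-and-Closed Sets}

Topological groups are assumed to be Hausdorff unless otherwise stated, and the
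identity element is denoted by $1$. A space $X$ is zero-dimensional if
$\ind X=0$; for Polish spaces, this is equivalent to $\dim X=0$. A continuous
surjective homomorphism of Polish groups is open
\cite[Theorem~1.2.6]{BK}, so it is a quotient map. A \emph{seminorm} on a group
is a nonnegative function $N$ such that $N(1)=0$, $N(g^{-1})=N(g)$, and
$N(gh)\le N(g)+N(h)$.

\begin{defn}
A continuous homomorphism $\pi\colon G\to H$ \emph{satisfies condition}
(Z) if the preimage of every neighborhood of the identity of $H$ contains an
open-and-closed neighborhood of the identity of $G$.
\end{defn}

The main result of this section is the following criterion.

\begin{thm}\label{criterion}
Let $\pi\colon G\to H$ be a continuous homomorphism of Polish groups, and let
$d$ be a compatible left-invariant metric on $H$. Then $\pi$ satisfies
condition \textup{(Z)} if and only if there are locally constant maps
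$a_m\colon G\to H$, $m\ge1$, with the following property\textup: every point of
$G$ has a neighborhood $O$ such that, for some $M$,
\begin{equation}\label{fast}
d(\pi(g),a_m(g))\le 2^{-m-2}\qquad\text{for all $g\in O$ and $m\ge M$.}
\end{equation}
\end{thm}

\begin{proof}
Suppose that (Z) holds. Given $m$, take an open-and-closed neighborhood $C$ of
the identity such that $d(1,\pi(c))\le2^{-m-2}$ for $c\in C$. Cover $G$ by
translates $g_iC$, $i\in\omega$, and put $a_m(g)=\pi(g_i)$, where $i$ is the
least number for which $g\in g_iC$. These maps are as required.

Conversely, suppose that the maps $a_m$ are given. For every $g$, the points
$a_m(g)$ converge to $\pi(g)$, so the pairs $(a_m(g),a_{m+1}(g))$ form an
infinite decomposition of $\pi(g)$. Consider the entourages
$\mathcal U_m=\{(a,b)\in H\times H: d(a,b)\le2^{-m}\}$ and the sets
$$
W_n=\{g\in G: a_n(g)=a_n(1)\ \text{and}\
(a_m(g),a_{m+1}(g))\in\mathcal U_m\ \text{for all $m\ge n$}\}.
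$$

Each $W_n$ is open and closed. Indeed, given a point of $G$, choose its
neighborhood $O$ and a number $M\ge n$ for which \eqref{fast} holds. Then
$(a_m(g),a_{m+1}(g))\in\mathcal U_m$ for all $g\in O$ and $m\ge M$. Shrinking
$O$, we can assume that $a_n,\dots,a_M$ are constant on $O$. Now either
$O\subset W_n$ or $O\cap W_n=\varnothing$.

Applying \eqref{fast} at the identity, we see that $1\in W_n$ for all
sufficiently large $n$. For $g\in W_n$, we have
$$
d(a_n(1),\pi(g))=d(a_n(g),\pi(g))\le\sum_{m\ge n}2^{-m}=2^{1-n}.
$$
Hence $d(1,\pi(g))\le2^{2-n}$ whenever $1,g\in W_n$, and (Z) follows.
\end{proof}

It is essential that $M$ may depend on the point. The same mechanism is behind
the well-known zero-dimensionality of the set of rational points of $c_0$.

\begin{lem}\label{limit}
Let $H_0,H_1,\dots$ be Polish groups, and let $\pi_k\colon H_{k+1}\to H_k$ be
continuous surjective homomorphisms satisfying condition \textup{(Z)}. Then the
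limit of this inverse sequence is a zero-dimensional Polish group, and $H_0$ is
its quotient.
\end{lem}

\begin{proof}
The limit $G$ is a closed subgroup of $\prod_kH_k$, and its projections
$\rho_k\colon G\to H_k$ are surjective. The sets $\rho_k^{-1}(V)$, where
$k\in\omega$ and $V$ is a neighborhood of the identity in $H_k$, form a base at
the identity of $G$. By (Z), the set $\pi_k^{-1}(V)$ contains an
open-and-closed neighborhood $C$ of the identity of $H_{k+1}$. Therefore,
$\rho_k^{-1}(V)$ contains the open-and-closed neighborhood
$\rho_{k+1}^{-1}(C)$.
\end{proof}

\section{A Zero-Dimensional Polish Group over a Given Polish Group}

\begin{thm}\label{main}
Every Polish group is a quotient of a zero-dimensional Polish group.
\end{thm}

Let $H$ be a Polish group. By Lemma~\ref{limit}, it suffices to construct a
Polish group $G$ and a continuous surjective homomorphism $\pi\colon G\to H$
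satisfying condition (Z), because the construction can then be iterated. We fix
a compatible left-invariant metric $d$ on $H$ and put $\|a\|=d(1,a)$. Thus,
$\|\cdot\|$ is a seminorm and $d(a,b)=\|a^{-1}b\|$. We also fix a countable
dense subgroup $D$ of $H$.

One might try to form $G$ from the sequences in $D$ which converge at a
prescribed rate. In general, they do not form a group, since conjugation
can slow down convergence. Instead, we let a free group act on a countable set
so as to imitate left multiplication in $H$, and we measure the errors of this
imitation. The use of a completed free group with a sequence of sets of
generators tending to the identity is taken from \cite{Ding, PU}.

Choose finite sets $E_1\subset E_2\subset\cdots$ with union $D$ such that
$1\in E_1$. Put $V_0=H$. For $k\ge1$, choose an open neighborhood $V_k$ of the
identity such that
\begin{equation}\label{small}
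\|q^{-1}vq\|\le4^{-k}\qquad\text{for all $v\in V_k$ and $q\in E_k$.}
\end{equation}
A \emph{letter of level} $k\in\omega$ is a pair $x=(k,v)$ with
$v\in D\cap V_k$. Let $F$ be the free group on the set of all letters, and let
$F_n$ be its subgroup generated by the letters of levels at most $n$. We define
a homomorphism $\pi\colon F\to H$ by $\pi(k,v)=v$. Clearly, $F$ is countable
and $\pi(F)=D$.

Let $X$ be the countable set of all eventually constant sequences
$p=(p_0,p_1,\dots)$ of elements of $D$. We denote the eventual value of $p$ by
$p_\infty$ and the sequence $(1,1,\dots)$ by $o$. For each $m\ge1$, we define an
action of $F$ on $X$, which we call the $m$th action. Given a letter $x=(k,v)$
and a point $p\in X$, put
$$
c^m_x(p)=
\begin{cases}
p_k^{-1}v^{-1}p_k&\text{if $k\ge m$ and $p_k\in E_k$},\\
1&\text{otherwise,}
\end{cases}
$$
and
$$
(x\cdot_mp)_j=
\begin{cases}
p_j&\text{if $j\le k$},\\
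v\,p_j\,c^m_x(p)&\text{if $j>k$}.
\end{cases}
$$
The value $c^m_x(p)$ depends only on $p_k$, and this coordinate is not changed
by $x$. Hence $p\mapsto x\cdot_mp$ is a permutation of $X$. Its inverse
preserves $p_j$ for $j\le k$ and replaces $p_j$ by $v^{-1}p_j\,c^m_x(p)^{-1}$
for $j>k$. Since $F$ is free, these permutations determine an action.

For any $w\in F$, we define the \emph{error} $c^m_w(p)\in D$ by the equation
\begin{equation}\label{error}
(w\cdot_mp)_\infty=\pi(w)\,p_\infty\,c^m_w(p).
\end{equation}
For letters, this agrees with the notation introduced above. It follows directly
from \eqref{error} that
\begin{equation}\label{cocycle}
c^m_{w'w}(p)=c^m_w(p)\,c^m_{w'}(w\cdot_mp)
\qquad\text{and}\qquad
c^m_{w^{-1}}(w\cdot_mp)=c^m_w(p)^{-1}.
\end{equation}

\begin{lem}\label{finite}
Suppose that $w\in F_n$ and $m\ge1$. Then
\begin{enumerate}
\item[\upshape (1)] the function $c^m_w$ takes only finitely many values\textup;
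\item[\upshape (2)] if $m>n$, then $c^m_w(p)=1$ for all $p\in X$\textup;
\item[\upshape (3)] if $x$ is a letter of level at least $n$, then
$c^m_w(x\cdot_mp)=c^m_w(p)$ for all $p\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be a letter of level $k\le n$ or the inverse of such a letter. The
function $c^m_y$ is identically $1$ if $m>k$, and otherwise it takes at most
$|E_k|+1$ values. Moreover, both $c^m_y(p)$ and the coordinates of $y\cdot_mp$
with numbers $0,\dots,n$ are determined by $p_0,\dots,p_n$. Using
\eqref{cocycle} and induction on the length of $w$, we obtain (1) and (2), and
we see that $c^m_w(p)$ is determined by $p_0,\dots,p_n$. A letter of level at
least $n$ changes none of these coordinates, which proves~(3).
\end{proof}

For $w\in F$, we put
$$
N_m(w)=2^m\max_{p\in X}\|c^m_w(p)\|
\qquad\text{and}\qquad
N(w)=\max_{m\ge1}N_m(w).
$$
Both maxima exist by Lemma~\ref{finite}, and $N_m$ and $N$ are seminorms on $F$
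by \eqref{cocycle}. We have
\begin{equation}\label{null}
N_m(w)=0\qquad\text{if $w\in F_n$ and $m>n$.}
\end{equation}
If $x$ is a letter of level $k$, then $\|c^m_x(p)\|\le4^{-k}$ by \eqref{small},
and $c^m_x(p)=1$ for $m>k$. Therefore,
\begin{equation}\label{letter}
N(x)\le2^{-k}.
\end{equation}

Consider the following subsets of $F$:
\begin{enumerate}
\item[(a)] $\{w:\|\pi(w)\|<\varepsilon\}$, where $\varepsilon>0$;
\item[(b)] $\{w: w\cdot_mp=p\}$, where $m\ge1$ and $p\in X$;
\item[(c)] $\{w: N(u^{-1}wu)<\varepsilon\}$, where $u\in F$ and
$\varepsilon>0$.
\end{enumerate}
Each of these sets is symmetric, contains the square of a set of the same type,
and has the property that all its conjugates contain sets of the same type.
Hence their finite intersections form a base at the identity for a group
topology $\mathcal T$ on $F$, which is not necessarily Hausdorff. It is first
countable, because $F$ and $X$ are countable. In this topology, $\pi$, $N$, and
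all $N_m$ are continuous, and all stabilizers (b) are open.

\begin{claim}\label{converge}
Every neighborhood of the identity in $(F,\mathcal T)$ contains all letters of
sufficiently high level.
\end{claim}

\begin{proof}
It suffices to consider the sets (a)--(c). Let $x=(k,v)$ be a letter with
$k\ge1$. For the sets (a), the assertion follows from $\|v\|\le4^{-k}$, which
is \eqref{small} with $q=1$.

For the sets (b), suppose that $k\ge m$, $p_\infty\in E_k$, and $p_j=p_\infty$
for all $j\ge k$. These conditions hold for all sufficiently large $k$. They
imply
$$
(x\cdot_mp)_j=v\,p_\infty\,p_\infty^{-1}v^{-1}p_\infty=p_\infty=p_j
\qquad\text{for $j>k$},
$$
so that $x\cdot_mp=p$.

For the sets (c), take $n$ with $u\in F_n$ and suppose that $k\ge n$. Let
$m\ge1$, $p\in X$, and $p'=u\cdot_mp$. Applying Lemma~\ref{finite}\,(3) to
$u^{-1}$ and using \eqref{cocycle}, we obtain
$$
c^m_{u^{-1}}(x\cdot_mp')=c^m_{u^{-1}}(p')=c^m_u(p)^{-1}.
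$$
Thus, again by \eqref{cocycle},
\begin{equation}\label{conj}
c^m_{u^{-1}xu}(p)=c^m_u(p)\,c^m_x(p')\,c^m_u(p)^{-1}.
\end{equation}
If $m>n$, then $c^m_u(p)=1$, and \eqref{letter} gives
$N_m(u^{-1}xu)\le2^{-k}$. To handle $m\le n$, note that the set
$$
R=\{c^m_u(p): 1\le m\le n,\ p\in X\}
$$
is finite by Lemma~\ref{finite}\,(1). Hence there is a $\delta>0$ such that
$\|rar^{-1}\|<2^{-n}\varepsilon$ whenever $r\in R$ and $\|a\|<\delta$. Since
$\|c^m_x(p')\|\le4^{-k}$, it follows from \eqref{conj} that
$N_m(u^{-1}xu)<\varepsilon$ for all $m\le n$, provided that $4^{-k}<\delta$.
Consequently, $N(u^{-1}xu)<\varepsilon$ for all sufficiently large $k$.
\end{proof}

Let $G$ be the Raikov completion of the quotient of $(F,\mathcal T)$ by the
closure of the identity, and let $i\colon F\to G$ be the natural homomorphism.
The group $G$ is Polish, being the completion of a countable metrizable group.
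The set $i(F)$ is dense in $G$, and $\mathcal T$ is the topology induced by $i$.
Since Polish groups are Raikov complete, $\pi$ extends to a continuous
homomorphism $G\to H$ (see \cite[Section~3.6]{AT}). The seminorms $N$ and $N_m$
are uniformly continuous, so they extend to continuous seminorms on $G$, and
$N_m\le N$ on $G$. We keep the notation $\pi$, $N$, and $N_m$ for the extensions.

\begin{claim}\label{onto}
The homomorphism $\pi\colon G\to H$ is surjective.
\end{claim}

\begin{proof}
Let $B$ be a nonempty open subset of $G$. Choose $w\in F$ with $i(w)\in B$. By
Claim~\ref{converge}, there is a $k$ such that $i(wx)\in B$ for all letters $x$
of level $k$. Hence $\pi(B)\supset\pi(w)(D\cap V_k)$, and the closure of
$\pi(B)$ contains the nonempty open set $\pi(w)V_k$.

It follows that the preimage of every closed nowhere dense subset of $H$ is
nowhere dense in $G$. By the Baire category theorem applied to $G$, the subgroup
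$\pi(G)$ is not meager in $H$. It is analytic and, therefore, has the Baire
property \cite[Theorem~21.6]{Kech}. By Pettis' theorem \cite[Theorem~9.9]{Kech},
it is open, and hence closed. Since $\pi(G)\supset D$, we have $\pi(G)=H$.
\end{proof}

\begin{claim}\label{conditionZ}
The homomorphism $\pi\colon G\to H$ satisfies condition \textup{(Z)}.
\end{claim}

\begin{proof}
For $m\ge1$ and $w\in F$, put
$$
a_m(w)=(w\cdot_mo)_\infty.
$$
This map is constant on the left cosets of the open subgroup
$S_m=\{w: w\cdot_mo=o\}$. The closure $\widehat S_m$ of $i(S_m)$ is an open
subgroup of $G$, we have $i^{-1}(\widehat S_m)=S_m$, and every left coset of
$\widehat S_m$ meets $i(F)$. Therefore, $a_m$ extends to a map $G\to H$ which is
constant on these cosets and, hence, locally constant. By \eqref{error},
$$
d(\pi(w),a_m(w))=\|c^m_w(o)\|\le2^{-m}N_m(w)\qquad\text{for $w\in F$.}
$$
By continuity,
\begin{equation}\label{bound}
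d(\pi(g),a_m(g))\le2^{-m}N_m(g)\qquad\text{for all $g\in G$.}
\end{equation}

Take any $g_0\in G$. Since $i(F)$ is dense and $N$ is continuous, there is a
$w\in F$ for which the open set
$$
O=\{g\in G: N(i(w)^{-1}g)<1/4\}
$$
contains $g_0$. Let $w\in F_n$. If $g\in O$ and $m>n$, then \eqref{null} implies
$$
N_m(g)\le N_m(w)+N(i(w)^{-1}g)<1/4.
$$
Together with \eqref{bound}, this gives \eqref{fast} with $M=n+1$. It remains to
apply Theorem~\ref{criterion}.
\end{proof}

Claims \ref{onto} and \ref{conditionZ} and Lemma~\ref{limit} prove
Theorem~\ref{main}.

\begin{cor}
There is a topological group homeomorphic to the space of irrationals such that
every Polish group is its quotient.
\end{cor}

\begin{proof}
Ding~\cite{Ding} proved that there is a Polish group $H$ of which every Polish
group is a quotient. Let $G$ be a zero-dimensional Polish group with quotient
$H$. The group $G\times\mathbb Z^\omega$ is Polish and zero-dimensional, and all
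its compact subsets have empty interior. By the Alexandrov--Urysohn theorem
\cite[Theorem~7.7]{Kech}, it is homeomorphic to the space of irrationals.
\end{proof}

\section{Rim-Compact Groups}

In this section, the groups are not assumed to be metrizable or complete.

\begin{thm}\label{rim}
Every rim-compact topological group is locally compact or zero-dimensional.
\end{thm}

Let $G$ be a rim-compact group which is not zero-dimensional. Some neighborhood
$V_0$ of the identity contains no open-and-closed neighborhood of the identity.
Choose an open symmetric neighborhood $V$ of the identity with
$V^4\subset V_0$. Then
\begin{equation}\label{noclopen}
\text{$V^2$ contains no nonempty open-and-closed subset of $G$.}
\end{equation}
Indeed, if $C\subset V^2$ were open and closed and $c\in C$, then $c^{-1}C$
would be an open-and-closed neighborhood of the identity contained in $V_0$.

Fix an open neighborhood $U\subset V$ of the identity with compact boundary
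$K$. We first show that, away from $K$, membership in $U$ is uniformly stable
under small perturbations.

\begin{lem}\label{stable}
For every open set $O\supset K$, there is a neighborhood $W$ of the identity
such that, for all $w\in W$ and $z\in G\setminus O$, we have $wz\in U$ if and
only if $z\in U$.
\end{lem}

\begin{proof}
The compact set $K$ is covered by finitely many open subsets of $O$ with compact
boundaries. Replacing $O$ by their union, we can assume that the boundary $L$ of
$O$ is compact. Clearly, $L\cap K=\varnothing$.

Let $\chi$ be the characteristic function of $U$; it is locally constant on
$G\setminus K$. The sets $K$, $L\cap U$, and $L\setminus U$ are compact, and they are
contained in the open sets $O$, $U$, and $G\setminus\overline U$, respectively.
Hence there is a symmetric neighborhood $W\subset V$ of the identity such that
$WK\subset O$ and $\chi(wz)=\chi(z)$ for all $w\in W$ and $z\in L$.

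Fix $w\in W$ and put
$$
C=\{z\in G\setminus O:\chi(wz)\ne\chi(z)\}.
$$
If $z\notin O$, then neither $z$ nor $wz$ belongs to $K$. Therefore, $C$ is open
and closed in the closed subspace $G\setminus O$. Since $C\cap L=\varnothing$,
the set $C$ is contained in $G\setminus\overline O$, so it is also open in $G$.
Finally, $C\subset U\cup w^{-1}U\subset V^2$. By \eqref{noclopen}, $C$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rim}]
Suppose, in addition, that $G$ is not locally compact. Take a closed
neighborhood $B\subset U$ of the identity. It is not compact, so there is an
ultrafilter $\mathcal F$ on $B$ which converges to no point of $G$. Every point
of $G$ has an open neighborhood whose intersection with $B$ does not belong to
$\mathcal F$. Hence the same is true of every compact subset of $G$. Put
$$
C=\bigl\{x\in G:\{b\in B: xb\in U\}\in\mathcal F\bigr\}.
$$
We have $1\in C$ and $C\subset UB^{-1}\subset V^2$.

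Take any $x\in G$. The set $x^{-1}K$ is compact, so there is an open set
$O\supset K$ such that
$$
B'=\{b\in B: xb\notin O\}\in\mathcal F.
$$
Let $W$ be the neighborhood provided by Lemma~\ref{stable} for this $O$. If
$w\in W$ and $b\in B'$, then $wxb\in U$ if and only if $xb\in U$. Consequently,
the neighborhood $Wx$ of $x$ is either contained in $C$ or disjoint from $C$.
Thus, $C$ is open and closed, which contradicts \eqref{noclopen}.
\end{proof}

\begin{cor}
A connected rim-compact topological group is locally compact. A topological
group which is not locally compact has a compactification with zero-dimensional
remainder if and only if it is zero-dimensional.
\end{cor}

\begin{proof}
The first assertion is immediate. The second follows from Theorem~\ref{rim} and
the theorem of Arhangel'skii and van Mill~\cite{AvM15} that a topological group
is rim-compact if and only if it has a compactification with zero-dimensional
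remainder.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{main} depends on separability in an essential way.
Each letter makes errors only at finitely many positions $p_k\in E_k$, and this
is what allows us to control the conjugation in \eqref{conj}. At the same time,
the sets $E_k$ must exhaust a dense subgroup, or else the letters need not
converge to the identity. We do not know how to reconcile these requirements for
nonseparable groups.

In Theorem~\ref{rim}, compact boundaries cannot be replaced by $\sigma$-compact
or even countable ones. The group $\mathbb R\times\mathbb Q$ has a base of
rectangles with countable boundaries, but it is neither locally compact nor
zero-dimensional.

These observations suggest the following questions.

\begin{prob}
Is every completely metrizable group a quotient of a completely metrizable group
$G$ with $\ind G=0$? Can $G$ be chosen so that $\dim G=0$?
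\end{prob}

\begin{prob}
Let $H$ be a Polish group admitting a complete left-invariant metric. Is $H$ a
quotient of a zero-dimensional Polish group admitting such a metric?
\end{prob}

\begin{prob}
Suppose that a topological group has a base of open sets with precompact
boundaries. Must it be locally precompact or zero-dimensional?
\end{prob}

\begin{prob}
Suppose that a separable metrizable group $G$ is not locally compact and has a
compactification with remainder of dimension $n\ge1$. Is it true that
$\dim G\le n$?
\end{prob}

\end{document}
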